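\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Jpre}{J_{\mathrm{pre}}}
\newcommand{\Jur}{J_{\mathrm{ur}}}
\newcommand{\Jc}{J_{\mathrm{c}}}
\newcommand{\sco}{s_{\mathrm{c}}}
\DeclareMathOperator{\diam}{diam}
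\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\CV}{CV}

\begin{document}
\title{Bowen's formula for rational semigroups without separation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hausdorff dimension of the pre-Julia set of a nicely expanding rational semigroup $G$, assuming neither the open set condition nor any substitute for it. If $G$ contains a map of degree at least two and is not conjugate to a semigroup of monomials, then the dimension is the minimum of $2$ and the Poincar\'e exponent of $G$, where $2$ is replaced by $1$ if the Julia set lies on a circle. Exact overlaps and infinitely many generators are allowed. We deduce this from a formula for the conical Julia set which requires no expansion either. The main step is to find, among the inverse branches of $G$, exponentially separated iterated function systems of almost full exponent. Theorems of Rapaport and of Feng and Rapaport apply to these systems.
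\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

A rational semigroup is a set $G$ of non-constant rational maps of the Riemann sphere $\Chat$ which is closed under composition. We write $G=\langle f_i:i\in I\rangle$ if it is generated by the maps $f_i$. Its Fatou set $F(G)$ is the largest open set on which $G$ is normal, and its Julia set is $J(G):=\Chat\setminus F(G)$. The theory goes back to Hinkkanen and Martin \cite{HM} and to Zhou and Ren \cite{ZR}. For finite $I$, the Julia set is the union of the pieces $f_i^{-1}(J(G))$, and these pieces may overlap. In this paper we study its dimension when nothing is assumed about the overlaps.

We use the framework of Jaerisch and Sumi \cite{JS}. For $\gamma\in G^{\N}$, let $J_\gamma$ be the set of points near which the sequence $(\gamma_n\circ\dots\circ\gamma_1)_n$ is not normal. The \emph{pre-Julia set} is $\Jpre(G):=\bigcup_\gamma J_\gamma$, and $\Jur(G)$ is the union of the pre-Julia sets of the finitely generated subsemigroups. The postcritical set $P(G)$ is the closure of $\bigcup_{g\in G}\CV(g)$, where $\CV$ denotes the set of critical values. Norms of derivatives refer to the spherical metric. The semigroup $G=\langle f_i:i\in I\rangle$ is \emph{nicely expanding} if $\Jpre(G)\neq\emptyset$ and the following two conditions hold.
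\begin{itemize}
\item There are $c>0$ and $\kappa>1$ such that $\|(\gamma_n\circ\dots\circ\gamma_1)'(z)\|\ge c\kappa^n$ for every sequence $\gamma$ of generators, every $z\in J_\gamma$ and every $n$.
\item $P(G)$ lies in a non-empty compact forward invariant subset of $F(G)$.
\end{itemize}
If moreover $I$ is finite, then $\Jpre(G)=J(G)$. With the convention $0^{-t}=\infty$, the \emph{Poincar\'e exponent} is
\[
s(G):=\inf_{x\in\Chat}s(G,x),\qquad s(G,x):=\inf\Big\{t\ge0:\sum_{g\in G}\ \sum_{y\in g^{-1}(x)}\|g'(y)\|^{-t}<\infty\Big\}.
\]
Summing over words in the generators instead of elements of $G$ gives an exponent $t(I)\ge s(G)$. The two agree if the generators are free.

For countable $I$ and nicely expanding $G$, the main theorem of \cite{JS} (Theorem 1.3 there) states that
\begin{equation}\label{eq:JS}
\dim_H\Jpre(G)\le s(G)\le t(I)=\inf\{\beta:\mathcal P(\beta)<0\},
\end{equation}
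where $\mathcal P$ is the pressure function of the system. It also states that equality holds under the \emph{open set condition}, which asks for a non-empty open set $U$ whose preimages $f_i^{-1}(U)$ are disjoint subsets of $U$. The finitely generated case is due to Sumi \cite{S05}. Extensions to semi-hyperbolic semigroups \cite{ASU} and to graph-directed systems \cite{AJSW} keep a separation hypothesis. In the presence of overlaps, Sumi and Urba\'nski \cite{SU} proved that $\dim_HJ(G)=\min\{2,t(I)\}$ for almost every member of a family of finitely generated expanding semigroups which satisfies a transversality condition.

We call $G$ \emph{monomial} if it is M\"obius conjugate to a semigroup of maps $az^k$ with $k\in\Z\setminus\{0\}$. We call $G$ \emph{admissible} if it contains a map of degree at least two and is not monomial. Put
\[
D(G):=1\ \text{ if $J(G)$ is contained in a circle of $\Chat$},\qquad D(G):=2\ \text{ otherwise}.
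\]
Our main result removes the open set condition.

\begin{thm}[Bowen's formula with arbitrary overlaps: see Section~\ref{s:bowen}]\label{t:A}
Let $G=\langle f_i:i\in I\rangle$ be an admissible nicely expanding rational semigroup. Then
\[
\dim_H\Jpre(G)=\dim_H\Jur(G)=\min\{D(G),s(G)\}.
\]
If $I$ is countable and the generators are free, then this number equals $\min\{D(G),\inf\{\beta:\mathcal P(\beta)<0\}\}$.
\end{thm}

Thus the dimension can fall below both $D(G)$ and the value predicted by the pressure only if there are exact overlaps, and $s(G)$ accounts for these completely. The formula fails for some monomial semigroups. For finitely generated ones we give the correct formula in Proposition~\ref{p:mon}.

Theorem~\ref{t:A} follows from a statement in which the expansion is dropped as well. We normalise the spherical distance by $\diam\Chat=\pi$ and write $B(x,r)$, $0<r\le1$, for spherical discs.

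\begin{defn}
Let $\cU(x,r)$ be the set of holomorphic maps $\phi:B(x,r)\to\Chat$ such that $\diam\phi(B(x,r))\le1$ and $g\circ\phi=\id$ for some $g\in G$. The \emph{conical exponent} of $G$ is
\[
\sco(G):=\sup_{x\in J(G),\,0<r\le1}\ \inf\Big\{t\ge0:\sum_{\phi\in\cU(x,r)}\|\phi'(x)\|^t<\infty\Big\}.
\]
The \emph{conical Julia set} $\Jc(G)$ consists of all $z$ for which there are $r>0$, $x_k\in J(G)$ and $\phi_k\in\cU(x_k,r)$ with $\phi_k(x_k)=z$ and $\diam\phi_k(B(x_k,r))\to0$.
\end{defn}

\begin{thm}[Conical Julia sets: see Section~\ref{s:bowen}]\label{t:B}
Every admissible rational semigroup $G$ satisfies
\[
\dim_H\Jc(G)=\dim_H\big(\Jc(G)\cap\Jur(G)\big)=\min\{D(G),\sco(G)\}.
\]
Moreover, $\sco(G)\le s(G)$, with equality if $J(G)\not\subset P(G)$.
\end{thm}

This is an analogue of the theorem of Bishop and Jones \cite{BJ} on Kleinian groups, with no discreteness assumption. See \cite{Pr,Mc} for a single rational map and \cite{Me} for semigroups of hyperbolic isometries. As an application, we remove the open set condition from the inducing formula of \cite{JS} for pre-Julia sets (Corollary~\ref{c:ind}).

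Let us describe the background of the proof. Hochman \cite{Ho} showed that exponential separation prevents a dimension drop for self-similar sets on the line. Rapaport \cite{R} extended this to real analytic systems, and Feng and Rapaport \cite{FR} extended it to holomorphic systems in the plane. We use these two results as stated in Theorem~\ref{t:FR}. In general, the absence of exact overlaps does not imply exponential separation \cite{Ba,BK}. B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT} found a criterion for exponential separation and showed that it holds generically on the line, and K\"aenm\"aki \cite{Ka} did the same in the plane. For similarities of the line, the separation hypothesis was recently removed by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. We know of no such result for general holomorphic systems.

What is new here is Theorem~\ref{t:sub}. It shows that exponential separation can always be arranged, at an arbitrarily small cost in the exponent, for inverse branches of rational maps. The key is the rigidity statement in Proposition~\ref{p:rigid}. Its proof rests on the contraction of commutators of maps near the identity, an idea of Zassenhaus which Ghys \cite{Gh} adapted to analytic maps. The conclusion is related to Levin's finiteness theorem for symmetries of Julia sets \cite{Le}. The compactness argument which turns rigidity into separation follows \cite{BKT,Ka}.

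The paper is organised as follows. Section~\ref{s:ex} contains examples. In Section~\ref{s:pre} we set up the inverse branches in a linearising coordinate. Section~\ref{s:rig} proves the rigidity statement, and Section~\ref{s:sub} constructs the separated subsystems. Theorems~\ref{t:A} and~\ref{t:B} are proved in Section~\ref{s:bowen}. Section~\ref{s:ind} treats inducing, and Section~\ref{s:rem} comments on the cases which we do not cover.

\section{Examples}\label{s:ex}

In the first example the dimension formula holds for every parameter.

\begin{example}\label{e:uni}
Let $d,m\ge2$, let $c_1,\dots,c_m$ be distinct complex numbers with $|c_i|\le1/5$, and let $G$ be generated by the maps $f_i(z)=z^d+c_i$. The sets $\{|z|<1/2\}$ and $\{|z|>2\}\cup\{\infty\}$ are forward invariant. It follows that $P(G)\subset F(G)$, so $G$ is nicely expanding by \cite[Lemma 4.6]{JS}.

The generators are free. Indeed, suppose that $f_i\circ u=f_j\circ v$ with $u,v$ monic and non-constant. Then $\prod_{\omega^d=1}(u-\omega v)=c_j-c_i$. Some factor is non-constant, so another one vanishes, and hence $i=j$ and $u=v$.

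If $c_i\ne0$, then $f_i$ is not conjugate to $z^d$, and $J(f_i)$ is a Jordan curve which is not a circle. So $G$ is admissible, $D(G)=2$, and
\[
\dim_HJ(G)=\min\{2,t(I)\}.
\]
As $\max_i|c_i|\to0$, the Julia set tends to the unit circle, and $t(I)\to1+\log m/\log d$. In particular, if $m>d$, then $\dim_HJ(G)=2$ for all sufficiently small distinct $c_1,\dots,c_m$.
\end{example}

The case $D(G)=1$ cannot be ignored. For five distinct numbers $c_i\in[6,7]$, the maps $z^2-c_i$ freely generate a nicely expanding semigroup with $J(G)\subset[-4,4]$. Here $s(G)\ge\log10/\log8>1$.

Monomial semigroups obey a different formula, which reduces to the real line.

\begin{prop}\label{p:mon}
Let $G=\langle a_iz^{d_i}:i\in I\rangle$ with $I$ finite and $|d_i|\ge2$. Let $\bar G$ be the semigroup of real affine maps $x\mapsto dx+\log|a|$, where $az^d\in G$. Let $\bar s$ be the exponent of convergence of the series $\sum|d|^{-t}$ taken over the elements of $\bar G$. Then $\dim_HJ(G)=1+\min\{1,\bar s\}$.
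\end{prop}

\begin{proof}
We have $J(G)=\{z:\log|z|\in K\}$, where $K\subset\R$ is the attractor of the inverses of the generators of $\bar G$. So $\dim_HJ(G)=1+\dim_HK$. The natural covers give $\dim_HK\le\min\{1,\bar s\}$.

Let $0<t<\bar s$. The slopes lie in a finitely generated multiplicative semigroup, so the sum of $|d|^{-\epsilon}$ over all distinct slopes converges for each $\epsilon>0$. Hence there are slopes $d$ of arbitrarily large modulus which are shared by at least $|d|^t$ elements $x\mapsto dx+b$ of $\bar G$. Identify the additive group generated by the numbers $\log|a_i|$ with $\Z^r$. Then $\|b\|\le C|d|$, so at least $c|d|^t$ of these translations are distinct modulo $d$, where $c>0$ does not depend on $d$. The corresponding maps are free, because the outermost factor of a composition can be read off from its translation modulo $d$.

A self-similar set on the line without exact overlaps has dimension equal to the minimum of $1$ and its similarity dimension (\cite[Corollary 1.2]{KK}; for the algebraic ratios needed here, see \cite{R22}). Letting $|d|\to\infty$, we obtain $\dim_HK\ge\min\{1,t\}$.
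\end{proof}

\begin{example}
The maps $z^3$, $2z^3$ and $e^{\sqrt{-1}}z^3$ freely generate a nicely expanding semigroup with $D(G)=s(G)=2$, but $\dim_HJ(G)=1+\log2/\log3$. So monomial semigroups must be excluded from Theorem~\ref{t:A}.
\end{example}

\section{Preliminaries on rational semigroups and inverse branches}\label{s:pre}

We often write compositions as products. We put $\D(z,r):=\{\zeta\in\C:|\zeta-z|<r\}$, $\D_r:=\D(0,r)$ and $\D:=\D_1$. The set $J(G)$ is backward invariant, contains $\Jpre(G)$, and lies in every closed backward invariant set with at least three points. It is perfect if $G$ contains a map of degree at least two \cite{HM}.

Each $\phi\in\cU(x,r)$ is univalent and determines the map $g_\phi\in G$ with $g_\phi\phi=\id$. Its image lies in a disc of spherical radius $1$, so Koebe's theorem applies. Thus $\cU(x,r)$ is equicontinuous, $\|\phi'\|$ is uniformly comparable to $\|\phi'(x)\|$ on $B(x,r/2)$, and $\diam\phi(B(x,r/2))\le C\|\phi'(x)\|$.

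\subsection{Choice of a reference map}
For a rational map $f$ of degree at least two, let $E_f$ be its exceptional set and let $P_f:=\bigcup_{k\ge1}\CV(f^k)$, a countable forward invariant set. We call $f$ \emph{special} if it is a power map (conjugate to $z^{\pm d}$), a Chebyshev map (conjugate to $\pm T_d$), or a Latt\`es map. We use the following standard facts \cite{Mi,MiL}.
\begin{itemize}
\item Iterates of a non-special map are non-special.
\item A Latt\`es map has all local degrees at most $6$, and its Julia set is $\Chat$.
\item If $\card E_f=2$ or $\card P_f\le2$, then $f$ is a power map.
\item If $f$ is a polynomial, $\card(P_f\cap\C)=2$, and all iterates of $f$ have local degrees at most $2$ in $\C$, then $f$ is a Chebyshev map.
\end{itemize}

\begin{lem}\label{l:types}
An admissible semigroup $G$ contains a map $f$ of degree at least two with one of the following properties.
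\begin{enumerate}
\item[(S)] $f$ is a Chebyshev map or a Latt\`es map, and $J(G)=J(f)$.
\item[(R)] $f$ is non-special and $E_f=\emptyset$.
\item[(P)] $f$ is non-special, and after a rotation of $\Chat$ all elements of $G$ are polynomials.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that no element satisfies (S), and take $f_0\in G$ of degree at least two. We first find a non-special $f_1\in G$. We may assume that $f_0$ is $z^{\pm d}$ or $\pm T_d$.

If $f_0=z^{\pm d}$, choose $g\in G$ with $g^{-1}\{0,\infty\}\not\subset\{0,\infty\}$. Then $f_1:=f_0^3gf_0^3$ has local degree at least $8$ at three distinct points, so it is not special.

If $f_0=\pm T_d$, with Julia set $[-2,2]$, choose $g\in G$ with $g^{-1}[-2,2]\not\subset[-2,2]$, and again put $f_1:=f_0^3gf_0^3$. This map has the critical values $\pm2$ and $\infty$, and it has local degree at least $8$ over $\infty$. If it were special, it would therefore be a Chebyshev polynomial with Julia set $[-2,2]$. This would force $g^{-1}[-2,2]=[-2,2]$.

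If $f_1$ satisfies neither (R) nor (P), we may assume that $f_1$ is a polynomial and that some $g\in G$ is not. Since $f_1$ is not a power map, $f_1^3$ is totally ramified only at $\infty$. Put $f:=f_1^3gf_1^3$. If $e\in E_f$, then $f$ is totally ramified at $e$. Hence $e=\infty$, $g(\infty)=\infty$, and $g$ is totally ramified at $\infty$, a contradiction. So $E_f=\emptyset$. Since $f$ has local degree at least $8$ at $\infty$, it satisfies (R).
\end{proof}

\subsection{Inverse branches in a linearising coordinate}
Until the end of Section~\ref{s:sub}, we fix $G$ and $f\in G$ satisfying (R) or (P). Only finitely many periodic points lie in $P_f$. After replacing $f$ by an iterate, we may therefore fix a repelling fixed point $p\notin P_f$, with multiplier $\lambda$. Let $L:\C\to\Chat$ be a Poincar\'e function at $p$, so that
\[
L(0)=p,\qquad L(\lambda\zeta)=f(L(\zeta)).
\]
We scale $L$ so that it is univalent near $\overline{\D_4}$. By the functional equation, $L(\C)=\Chat\setminus E_f$, and the set of critical values of $L$ is $P_f\setminus E_f$.

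Let $\cS$ be the set of univalent maps $\phi:\D_4\to\D_{1/2}$ such that $gL\phi=L$ for some $g\in G$. We again denote this $g$ by $g_\phi$. The set $\cS$ is a semigroup, and $|\phi'|\le1/2$ on $\D_3$ for all $\phi\in\cS$. We put $\eta(\zeta):=\eta_0(\zeta):=\zeta/\lambda$.

\begin{lem}\label{l:eta}
After replacing $f$ by an iterate, we have $\eta_0\in\cS$, and there is a non-affine $\eta_1\in\cS$ with $fL\eta_1=L$ and $\eta_0(\D_4)\cap\eta_1(\D_4)=\emptyset$.
\end{lem}

\begin{proof}
Take $\zeta_0\ne0$ with $L(\zeta_0)=p$. Since $p\notin P_f$, there is a univalent germ $\sigma$ with $\sigma(0)=\zeta_0$ and $L\sigma=L$.

Suppose that $\sigma$ is affine. By the functional equation, $\eta^{-1}\sigma\eta$ also preserves $L$. It has the same linear part as $\sigma$ and a different value at $0$, so $L$ is periodic. By Ritt's theorem \cite{Ri}, a rational map with a periodic Poincar\'e function is special. Hence $\sigma$ is not affine.

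Now take $\eta_1:=\eta^a\sigma\eta^b$ with $a$ and $b$ large, and replace $f$ by $f^{a+b}$.
\end{proof}

From now on $f$, $L$ and $\eta_1$ are fixed, and $d:=\deg f$.

\begin{lem}\label{l:access}
If an open set $B$ meets $J(G)$, then there are $g\in G$ and a univalent map $\alpha:\D_4\to B$ with $g\alpha=L$.
\end{lem}

\begin{proof}
By Montel's theorem, $g_0(B)$ meets $J(f)$ for some $g_0\in G$. So $g_0(B)$ contains infinitely many iterated $f$-preimages of $p$, and one of them is not a critical value of $g_0$. Since $p\notin P_f$, some $f^kg_0$ has a local inverse $\beta$ near $p$ with values in $B$. For large $j$, take $\alpha:=\beta L\eta^j$ and $g:=f^{j+k}g_0$.
\end{proof}

The next proof uses the count of inverse branches from \cite{Ly,FLM}.

\begin{lem}\label{l:lift}
Let $\gamma$ be a path in $\Chat\setminus P_f$ which starts at $p$ and consists of finitely many simple analytic arcs. Then $\gamma=L\circ\tilde\gamma$ for some path $\tilde\gamma$ in $\C$.
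\end{lem}

\begin{proof}
Let $q$ be the number of arcs, and choose $l$ with $2qd^{1-l}<1/2$. Each arc has a simply connected neighbourhood $V$ disjoint from $\CV(f^l)$. Let $u_k$ be the number of univalent branches of $f^{-k}$ on $V$. Their images are disjoint, so at most $2d-2$ of the images meet $\CV(f)$. Thus $u_l=d^l$ and $u_{k+1}\ge d(u_k-2d+2)$, which gives $u_k\ge(1-2d^{1-l})d^k$ for $k\ge l$. All but at most $d^k/k$ of these branches have an image of area at most $4\pi kd^{-k}$.

Hence, for large $k$, one of the $d^k$ lifts of $\gamma$ under $f^k$ is given on each arc by a branch with such a small image. Call it $\gamma_k$. A sequence of univalent maps whose images have area tending to zero is normal, with constant limits. Therefore $\diam\gamma_k\to0$.

The path $\gamma_k$ starts in the compact set $J(f)\subset L(\C)$ and avoids the critical values of $L$. So for large $k$ it has a lift $\gamma_k^*$ under $L$, and we take $\tilde\gamma:=\lambda^k\gamma_k^*$.
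\end{proof}

The following lemma is in the spirit of \cite{EvS}. Each element of $\cS$ has a unique fixed point, and its \emph{multiplier} is its derivative there.

\begin{lem}\label{l:circle}
\begin{enumerate}
\item If $D(G)=1$, then after a rotation of the $\zeta$-plane all elements of $\cS$ are real on $(-4,4)$.
\item If $D(G)=2$, then for each $\varphi\in\cS$ there is $\beta\in\cS$ such that $\beta\varphi$ has a non-real multiplier.
\end{enumerate}
\end{lem}

\begin{proof}
Put $J_0:=L^{-1}(J(G))$. Then $J_0/\lambda\subset J_0$, the set $J_0$ accumulates at $0$, and $\phi(J_0\cap\D_4)\subset J_0$ for $\phi\in\cS$. Considering the directions of the points $\lambda^{-k}\zeta$ for $\zeta\in J_0$, we see the following.
\begin{itemize}
\item[$(*)$] If $J_0$ lies on a smooth arc near $0$, then all of $J_0$ lies on the tangent line of that arc at $0$.
\end{itemize}
If $D(G)=1$, we may thus assume that $J_0\subset\R$. Then each $\phi\in\cS$ is real at a sequence of real points tending to $0$, and (1) follows.

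For (2), suppose that all $\beta\varphi$ have real multipliers. The multiplier of $\eta^k\beta\varphi$ is $\lambda^{-k}((\beta\varphi)'(0)+o(1))$ as $k\to\infty$. Hence $\lambda\in\R$, and $(\beta\varphi)'(0)\in\R$ for all $\beta\in\cS$. Applying this to $\beta$ and to $\eta_1\beta$, we get $\eta_1'(\beta\varphi(0))\in\R$. By Lemma~\ref{l:access}, the closure of the set of points $\beta\varphi(0)$ contains $J_0\cap\D_{1/2}$. So $\eta_1'$ is real on $J_0\cap\D_{1/2}$.

Write $\eta_1'(\zeta)=a_0+a_q\zeta^q+\cdots$ with $a_q\ne0$. Evaluating at $\lambda^{-k}\zeta$ and letting $k\to\infty$ gives $a_q\zeta^q\in\R$ for all $\zeta\in J_0$. So $J_0$ lies on finitely many lines through $0$. Near $\eta_1(0)\ne0$ it lies on just one of them. Pulling back by $\eta_1$ and using $(*)$, we see that $J_0$ lies on a single line $\ell$.

Bergweiler and Eremenko \cite{BE} proved that a meromorphic function on $\C$ maps a line into a circle if the preimage of four points lies on that line. Hence $J(G)\setminus E_f\subset L(\ell)$ lies on a circle. As $J(G)$ is perfect, $D(G)=1$.
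\end{proof}

\section{Rigidity of Inverse Branches}\label{s:rig}

In this section $n$ is a large integer. All constants, including the threshold for $n$, depend only on $f$, $L$ and $\eta_1$. We put
\begin{equation}\label{eq:par}
N:=\lfloor n^{1/3}\rfloor,\qquad \epsilon:=e^{-3\sqrt n},\qquad m:=\min\{k\in\N:|\lambda|^{k}\ge1/\epsilon\}.
\end{equation}
We first show that certain meromorphic functions have no symmetries close to the identity.

\begin{lem}\label{l:nosym}
Let $n$ be large, let $\phi\in\cS$ satisfy $|\phi'(0)|\ge e^{-n}$, and put $R_k:=g_\phi f^kL$. Let $N/2\le k\le N$, and let $\tau:\D\to\C$ be holomorphic with $R_k\tau=R_k$ and $|\tau-\id|\le e^{-\sqrt n}$. Then $\tau=\id$.
\end{lem}

\begin{proof}
For $0\le k\le N$, a \emph{symmetry of level $k$} is a holomorphic map $\tau\ne\id$ on $\D$ with $R_k\tau=R_k$. Its \emph{size} is $\sup_\D|\tau-\id|$.

Since $R_k\eta^k\phi=L$ on $\D_4$, the map $R_k$ is injective on $\eta^k\phi(\D_4)$. By Koebe's theorem, this set contains $\D(z_k,e^{-2n})$, where $z_k:=\lambda^{-k}\phi(0)\in\D_{1/2}$. Hence every symmetry of level $k$ satisfies
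\begin{equation}\label{eq:low}
|\tau(z_k)-z_k|\ge e^{-2n},
\end{equation}
for otherwise $\tau=\id$ near $z_k$.

Let $\psi$ be a composition of $j\le k$ maps from $\{\eta_0,\eta_1\}$. Then $R_k\psi=R_{k-j}$, and $|\psi'|\ge e^{-Cj}$ on $\D_3$. Suppose that $\tau=\id+v$ is a symmetry of level $k$ and size $a$, where $e^{Cj}a$ is small. By Koebe's theorem, $\psi^{-1}\tau\psi$ is defined on $\D_2$ and satisfies
\begin{equation}\label{eq:conj}
\psi^{-1}\tau\psi=\id+\frac{v\circ\psi}{\psi'}\big(1+O(e^{Cj}a)\big).
\end{equation}
It is a symmetry of level $k-j$.

\medskip
\emph{Claim.} There is a constant $C_1$ with the following property. If there is a symmetry $\tau=\id+v$ of level $k\ge C_1\log n$ and size $a\le e^{-\sqrt n}$, then there is a symmetry of some level in $[k-C_1\log n,k]$ and of size at most $a^{3/2}$.

\medskip
We first remove the fixed points. Any two points of $\D_{1/2}$ have pseudo-hyperbolic distance at most $4/5$. So if $v$ has $q$ zeros in $\D_{1/2}$, then $|v(z_k)|\le(4/5)^q$, and \eqref{eq:low} gives $q\le9n$. Let $j:=\lceil\log_2(10n)\rceil$. The $2^j$ compositions of length $j$ have disjoint images in $\D_{1/2}$. So one of them, say $\psi$, has an image free of zeros of $v$. Then $\tau_1:=\psi^{-1}\tau\psi=\id+v_1$ is a symmetry of level $k-j$ and size at most $n^Ca$, and $v_1$ has no zeros in $\D$.

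Next we make the displacement almost constant. The function $-\log|v_1|$ is positive and harmonic on $\D$, and it is at most $2n$ at $z_{k-j}$ by \eqref{eq:low}. By Harnack's inequality, $|v_1'/v_1|\le Cn$ on $\D_{1/2}$. Let $i$ be minimal with $|\lambda|^i\ge n^2$. Then $\tau_2:=\eta^{-i}\tau_1\eta^i$ is a symmetry of level $k-j-i$, and
\[
\tau_2=\id+b\,(1+O(1/n))\ \text{ on }\D,\qquad b:=\lambda^iv_1(0),\quad 0<|b|\le n^Ca.
\]

Finally we take a commutator. For $\nu=0,1$, the map $\sigma_\nu:=\eta_\nu^{-1}\tau_2\eta_\nu$ is a symmetry of level $k':=k-j-i-1$. By \eqref{eq:conj},
\[
\sigma_\nu=\id+b\,w_\nu,\qquad w_\nu=1/\eta_\nu'+O(1/n)\ \text{ on }\D_2.
\]
Since $1/\eta_0'=\lambda$, Taylor's formula and Cauchy's estimates give, on $\D_{3/2}$,
\[
\sigma_0\sigma_1-\sigma_1\sigma_0=b^2\big(w_0'w_1-w_1'w_0+O(|b|)\big)=b^2\big(-\lambda(1/\eta_1')'+O(1/n)\big).
\]
As $\eta_1$ is not affine, this function is not identically zero for large $n$. So $(\sigma_1\sigma_0)^{-1}\sigma_0\sigma_1$ is a symmetry of level $k'$ and of size at most $C|b|^2\le a^{3/2}$. This proves the claim.

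If the map $\tau$ in the lemma were not the identity, we could apply the claim $\lceil2\log n\rceil$ times, because the level drops by only $O(\log^2n)<N/2$ in total. We would obtain a symmetry of size at most $\exp(-(3/2)^{2\log n}\sqrt n)<e^{-2n}$, contradicting \eqref{eq:low}.
\end{proof}

\begin{defn}
A univalent map $\Psi:\D\to\C$ is \emph{complete} if $X\Psi=L$ for some holomorphic map $X:\C\to\Chat\setminus E_f$.
\end{defn}

Every $\phi\in\cS$ is complete, with $X=g_\phi L$. Completeness is preserved by postcomposition with non-constant affine maps.

\begin{prop}\label{p:rigid}
Let $n$ be large, and let $\phi,\psi\in\cS$ satisfy
\begin{equation}\label{eq:close}
|\phi'(0)|\ge e^{-n},\qquad|\phi(0)-\psi(0)|\le\epsilon,\qquad|\phi'(0)/\psi'(0)-1|\le\epsilon.
\end{equation}
If $\Psi_1\eta^m\phi=\Psi_2\eta^m\psi$ for some complete maps $\Psi_1$ and $\Psi_2$, then $\phi=\psi$.
\end{prop}

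\begin{proof}
\emph{Step 1: a map close to the identity.}
The maps $\Phi_i:=\Psi_i\eta^m$ are univalent on $\D_{1/\epsilon}$. After postcomposing both with the same affine map, we may assume that $\Phi_1$ fixes $\phi(0)$ and has derivative $1$ there. Then
\[
\Phi_2(\psi(0))=\phi(0),\qquad\Phi_2'(\psi(0))=\phi'(0)/\psi'(0).
\]
Put $T:=|\lambda|^{2N}$. By \eqref{eq:close} and Koebe's distortion theorem, $\Phi_i=\id+O(\epsilon T^2)$ on $\D_{2T}$ for $i=1,2$. So $\Theta:=\Phi_2^{-1}\Phi_1$ is defined on $\D_T$, it satisfies $|\Theta-\id|\le e^{-2\sqrt n}$, and $\Theta\phi=\psi$. It suffices to show that $\Theta=\id$.

We have $g_\psi L\Theta\phi=L=g_\phi L\phi$, so $g_\psi L\Theta=g_\phi L$ on $\D_T$ by the identity theorem. Put $\theta:=\eta^N\Theta\eta^{-N}$, $g:=g_\phi f^N$ and $h:=g_\psi f^N$. Then
\begin{equation}\label{eq:theta}
hL\theta=gL=R_N\quad\text{and}\quad|\theta-\id|\le e^{-2\sqrt n}\quad\text{on }\D_{|\lambda|^N}.
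\end{equation}
These discs exhaust $\C$ as $n\to\infty$. For a non-critical point $\zeta$ of $L$ in the domain of $\theta$, let $M_\zeta$ be the germ at $L(\zeta)$ defined by $M_\zeta L=L\theta$ near $\zeta$. If $\zeta$ moves along a path of non-critical points, then $M_\zeta$ is continued analytically along the image of that path under $L$.

\medskip
\emph{Step 2: for each fixed $\zeta\in L^{-1}(p)$, we have $M_\zeta=M_0$ if $n$ is large.}
Let $\sigma$ be univalent on some disc $\D_\rho$, with $\sigma(0)=\zeta$ and $L\sigma=L$. The map $\tau:=\theta^{-1}\sigma^{-1}\theta\sigma$ is defined on $\D_{\rho/2}$, where $|\tau-\id|\le Ce^{-2\sqrt n}$ with $C$ depending on $\zeta$. By \eqref{eq:theta},
\[
R_N\tau=hL\theta\tau=hL\sigma^{-1}\theta\sigma=hL\theta\sigma=gL\sigma=R_N.
\]
Fix $j$ with $|\lambda|^{-j}\le\rho/2$. For large $n$, Lemma~\ref{l:nosym} applies to $\eta^{-j}\tau\eta^j$ with $k=N-j$, so $\tau=\id$. Hence $L\theta\sigma=L\sigma\theta=L\theta$ near $0$, which means that $M_\zeta=M_0$.

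\medskip
\emph{Step 3: for each fixed disc $U=\D_\rho$, the map $L\theta$ is constant on the fibres of $L|_U$ if $n$ is large.}
First fix $\zeta_1,\zeta_2$ with $L(\zeta_1)=L(\zeta_2)\notin P_f$. Choose polygonal paths $\gamma_i$ from $0$ to $\zeta_i$ which avoid the countable set $L^{-1}(P_f)$. Consider the loop formed by $L\gamma_1$ followed by the reverse of $L\gamma_2$. By Lemma~\ref{l:lift}, it has a lift under $L$. Let $\zeta_3$ be the point at which the two halves of the lift meet.

Both endpoints of the lift lie in $L^{-1}(p)$, so by Step 2 the germ at each of them is $M_0$ for large $n$. Continuing $M_0$ along $L\gamma_1$ gives $M_{\zeta_1}=M_{\zeta_3}$, and continuing it along $L\gamma_2$ gives $M_{\zeta_2}=M_{\zeta_3}$. Thus $M_{\zeta_1}=M_{\zeta_2}$ for large $n$.

The analytic curve $Z:=\{(\zeta_1,\zeta_2):L(\zeta_1)=L(\zeta_2)\}$ has the form $s^a=t^b$ in suitable local coordinates. Hence its intersection with $\overline U\times\overline U$ is covered by finitely many bounded non-constant holomorphic discs in $Z$. On each disc, choose one point with $L(\zeta_1)\notin P_f$. For large $n$, the identity $L\theta(\zeta_1)=L\theta(\zeta_2)$ holds on $Z$ near each of these finitely many points. It therefore holds on each whole disc. This completes Step 3.

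\medskip
Since $L$ is open, Step 3 gives a continuous map $M:L(U)\to\Chat$ with $ML=L\theta$ on $U$. It is holomorphic off a finite set, and hence holomorphic. By \eqref{eq:theta}, $hM=g$, and $M$ is uniformly as close to the identity as we wish. We will choose $U$ large, depending only on $f$ and $L$.

\medskip
\emph{Step 4: $M$ is a M\"obius transformation, and it is affine in case (P).}
In case (R), take $U$ with $L(U)=\Chat$. Then $M$ is a rational map homotopic to the identity, so it has degree one.

Consider case (P). We use a Riemann--Hurwitz count on a fibre product, of the kind familiar from the theory of functional equations (compare \cite{Pa}). Since $f$ is not special, either $P_f\cap\C$ has at least three points, or it has two points and some iterate of $f$ has a finite critical point of local degree at least $3$. Also, every point of $\C$ has at least two preimages under all high iterates of $f$. So we can fix $k\in\N$, a finite set $W\subset\C$ and integers $\ell_w\ge2$ for $w\in W$ such that
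\begin{equation}\label{eq:orb}
\sum_{w\in W}(1-1/\ell_w)>1
\end{equation}
and such that $f^k$ has local degree at least $\ell_w$ at two distinct preimages of each $w\in W$. Let $\Delta\subset\C$ be a disc containing $p$ and all finite critical values of $f^k$. Take $U$ so that $L(U)$ contains a neighbourhood of $\overline\Delta$. For large $n$, both $M$ and $M^{-1}$ are defined on $\Delta$.

The maps $g$ and $h$ are polynomials. Let $\Gamma$ be the normalisation of the irreducible component of the affine curve $g(z_1)=h(z_2)$ which contains the graph of $M$. Let $\pi_1,\pi_2:\Gamma\to\C$ be the coordinate functions, which are proper. The surface $\Gamma$ is a compact Riemann surface with at least one puncture, so its Euler characteristic satisfies $\chi(\Gamma)\le1$.

Let $X_i$ be entire functions with $X_i\Psi_i=L$, and put $u_i:=f^{m-N}X_i$. Here $m-N\ge k$ for large $n$. The map $\xi:=\Phi_1\eta^{-N}=\Phi_2\eta^{-N}\theta$ satisfies $u_1\xi=L$ and $u_2\xi=L\theta=ML$ near $0$. So $(u_1,u_2)$ maps an open set into the graph of $M$. By the identity theorem, it defines a non-constant holomorphic map $\C\to\Gamma$.

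Let $\Gamma'$ be the normalisation of $\{(c,z)\in\Gamma\times\C:\pi_1(c)=f^k(z)\}$. The projection $\Gamma'\to\Gamma$ is proper of degree $\delta:=d^k$. The graph of $M$ gives a section $\iota:\Delta\to\Gamma$ of $\pi_1$. Over $\iota(\Delta)$, the projection is isomorphic to $f^k:f^{-k}(\Delta)\to\Delta$, which has connected domain and total ramification $\delta-1$. In particular, $\Gamma'$ is connected. Since $u_1$ factors through $f^k$, the map $\C\to\Gamma$ lifts to $\Gamma'$. So $\Gamma'$ is not hyperbolic, and
\[
0\le\chi(\Gamma')=\delta\chi(\Gamma)-(\delta-1)-b,
\]
where $b\ge0$ is the total ramification over $\Gamma\setminus\iota(\Delta)$. It follows that $\chi(\Gamma)=1$ and $b\le1$. Thus $\Gamma\cong\C$, and $\pi_1$ is a polynomial, of degree $a$ say.

Let $w\in W$, let $c\ne\iota(w)$ be a point of $\pi_1^{-1}(w)$, and let $e$ be the local degree of $\pi_1$ at $c$. If $f^k$ has local degree $e'>e$ at a preimage $z$ of $w$, then $\Gamma'\to\Gamma$ has local degree $e'/\gcd(e,e')>1$ at the points over $(c,z)$. So $e<\ell_w$ would give $b\ge2$. Hence $e\ge\ell_w$ for all such $c$, and $\pi_1$ has ramification at least $(a-1)(1-1/\ell_w)$ over $w$. The total ramification of $\pi_1$ is $a-1$, so \eqref{eq:orb} forces $a=1$.

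The same argument with $M^{-1}$ and $u_2$ shows that $\pi_2$ has degree one. Hence $M=\pi_2\pi_1^{-1}$ is affine.

\medskip
\emph{Step 5: conclusion.}
Fix three points of $P_f$. Each of them is either $\infty$ in case (P), which $M$ fixes, or of the form $L(c)$ for a critical point $c$ of $L$. We may assume that $U$ contains these points $c$. Since $ML=L\theta$ and $\theta'(c)\ne0$, the point $\theta(c)$ is also critical for $L$. Critical points are isolated, so $\theta(c)=c$ for large $n$, and $M$ fixes $L(c)$.

Thus $M$ has three fixed points, and $M=\id$. As $L$ is univalent on $\D_4$, we get $\theta=\id$ near $0$, and hence $\Theta=\id$.
\end{proof}

\section{Exponentially Separated Subsystems}\label{s:sub}

We first show that $\cS$ carries the full conical exponent.

\begin{lem}\label{l:series}
If $0<t<\sco(G)$, then $\sum_{\phi\in\cS}|\phi'(0)|^t=\infty$.
\end{lem}

\begin{proof}
Call a subfamily of $\cU(x,r)$ \emph{large} if the sum of $\|\phi'(x)\|^t$ over it diverges. By assumption, some $\cU(x,r)$ with $x\in J(G)$ is large.

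\medskip
\emph{Step 1: after changing $x$ and $r$, there is a large family for which the points $\phi(x)$ lie in a compact subset of $\Chat\setminus E_f$.}
Only case (P) needs an argument. Let $\xi$ be a local coordinate at $\infty$ with $\xi(\infty)=0$ and $\xi\circ f=\xi^d$. Put $W_j:=\{|\xi|<\epsilon_0^{d^j}\}$, where $\epsilon_0$ is so small that $\diam W_0\le1$ and $\|f'\|\le1/2$ on $W_0$. We may assume that the branches with $\phi(x)\in W_1$ form a large family.

By equicontinuity, there are two disjoint discs $B(x_i,2\rho)\subset B(x,r/2)$ with $x_i\in J(G)$ which all these branches map into $W_0$. For one value of $i$, those branches which omit $\infty$ on $B(x_i,2\rho)$ still form a large family. For such $\phi$, Koebe's theorem gives $|\xi\phi|\le C|\xi\phi(x_i)|$ on $B(x_i,\rho)$.

Let $j$ be maximal with $\phi(B(x_i,\rho))\subset W_j$. Since $f^j:W_0\setminus\{\infty\}\to W_j\setminus\{\infty\}$ is a covering, we can write $\phi=f^j\phi^*$ with $\phi^*:B(x_i,\rho)\to W_0$. Then $\phi^*\in\cU(x_i,\rho)$, and the maximality of $j$ gives $|\xi\phi^*(x_i)|\ge\epsilon_0^d/C$. Moreover, $\|\phi'(x)\|\le C2^{-j}\|(\phi^*)'(x_i)\|$, and the pair $(\phi^*,j)$ determines $\phi$. As $\sum_j2^{-jt}<\infty$, the maps $\phi^*$ form the required large family.

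\medskip
\emph{Step 2.}
Let $\phi$ range over a family as in Step 1. The open sets $f^kL(\D_{1/4})$ increase to $\Chat\setminus E_f$. By equicontinuity, we can fix $k$ and a disc $B\subset B(x,r/2)$ about $x$ such that $\phi(B)\subset f^kL(\D_{1/4})$ for all $\phi$. Shrinking $B$, we may also assume that every component of $f^{-k}(\phi(B))$ which meets $L(\D_{1/4})$ lies in $L(\D_{1/2})$.

Choose $1+\card\CV(f^k)$ disjoint discs $B_i\subset B$ which meet $J(G)$, together with maps $\alpha_i:\D_4\to B_i$ as in Lemma~\ref{l:access}. For each $\phi$ there is an $i$ with $\phi(B_i)\cap\CV(f^k)=\emptyset$. So there is a univalent $\tilde\phi:\D_4\to\D_{1/2}$ with $f^kL\tilde\phi=\phi\alpha_i$. Then $\tilde\phi\in\cS$, and the pair $(\tilde\phi,i)$ determines $\phi$. By the chain rule and Koebe's theorem, $|\tilde\phi'(0)|\ge c\|\phi'(x)\|$ with $c>0$ independent of $\phi$. The lemma follows.
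\end{proof}

For a family $(\varphi_i)$ and a word $u=u_1\dots u_l$, we write $\varphi_u:=\varphi_{u_1}\cdots\varphi_{u_l}$. We call a finite family in $\cS$ \emph{exponentially separated} if there is $c>0$ such that $\sup_{[-1,1]}|\varphi_u-\varphi_v|\ge c^l$ for all $l$ and all distinct words $u,v$ of length $l$.

\begin{lem}\label{l:sep}
Let $n$ be large, and let $\cF\subset\cS$ be a finite set in which every pair $\phi,\psi$ satisfies \eqref{eq:close}. For each $\phi\in\cF$, choose any $\beta_\phi\in\cS$. Then the maps $\varphi_\phi:=\beta_\phi\eta^m\phi$, $\phi\in\cF$, are exponentially separated.
\end{lem}

\begin{proof}
Constants in this proof may depend on the maps $\phi$ and $\beta_\phi$.

We first show that any univalent locally uniform limit $\Psi$ on $\D_4$ of maps $A_k\varphi_{w_k}\beta_\phi$ is complete. Here the $A_k$ are affine and the $w_k$ are words. This is clear if the lengths of the $w_k$ stay bounded along a subsequence. Otherwise, we pass to a subsequence along which, for each $j$, the last $j$ letters of $w_k$ are eventually constant. By normality, we then have $\Psi=\Psi^{(j)}\rho_j$, where $\rho_j\in\cS$, $|\rho_j'(0)|\le2^{-j}$, and $\Psi^{(j)}$ is univalent on $\D_4$. By Koebe's theorem, $\Psi^{(j)}(\D_4)$ contains a disc about $\Psi(0)$ whose radius tends to infinity with $j$. On this disc, $X_j:=g_{\rho_j}L(\Psi^{(j)})^{-1}$ is holomorphic and omits $E_f$, and $X_j\Psi=L$ near $0$. So the $X_j$ glue to a map $X$ on $\C$ with $X\Psi=L$.

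Now let $u\ne v$ be words of length $l$, and let $\phi\ne\psi$ be their letters at the last position where they differ. Then
\[
\varphi_u=\Psi_1\eta^m\phi\rho,\qquad\varphi_v=\Psi_2\eta^m\psi\rho,
\]
where $\rho$ is a composition of fewer than $l$ maps of the family, and where $\Psi_1=\varphi_{u'}\beta_\phi$ and $\Psi_2=\varphi_{v'}\beta_\psi$ for prefixes $u'$ and $v'$. Put
\[
\mu:=\max\{|\Psi_1'(0)|,|\Psi_2'(0)|\},\qquad H:=(\Psi_1\eta^m\phi-\Psi_2\eta^m\psi)/\mu.
\]
We claim that there is $q\in\N$, independent of $l$, $u$ and $v$, such that
\begin{equation}\label{eq:jet}
\max_{1\le i\le q}|H^{(i)}(\rho(0))|\ge1/q.
\end{equation}
If not, take a counterexample for each $q$. Along a subsequence, $\phi$ and $\psi$ are fixed, $\rho(0)\to z_0\in\overline{\D_{1/2}}$, and $(\Psi_i-\Psi_i(0))/\mu\to\Psi_i^*$ locally uniformly on $\D_4$. Each $\Psi_i^*$ is univalent or constant, and at least one is univalent. All derivatives of $\Psi_1^*\eta^m\phi-\Psi_2^*\eta^m\psi$ vanish at $z_0$, so this function is constant. Hence both $\Psi_i^*$ are univalent, and so both are complete. After adding a constant to $\Psi_2^*$, we can apply Proposition~\ref{p:rigid}. It gives $\phi=\psi$, a contradiction.

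There is $\kappa\in(0,1)$ such that $\mu\ge\kappa^l$ and $\rho(\D)\supset\D(\rho(0),\kappa^l)$ for all $l,u,v$. By \eqref{eq:jet} and Cauchy's estimates,
\[
\sup_\D|\varphi_u-\varphi_v|\ge\kappa^{(q+1)l}/(q\cdot q!).
\]
Finally, $|\varphi_u-\varphi_v|\le1$ on $\D_4$. So the two-constants theorem gives $\sup_\D|\varphi_u-\varphi_v|\le(\sup_{[-1,1]}|\varphi_u-\varphi_v|)^\alpha$ with an absolute constant $\alpha>0$. This proves the lemma.
\end{proof}

\begin{thm}\label{t:sub}
Let $0<t<\sco(G)$. Then there is a finite exponentially separated family $\Phi\subset\cS$ without a common fixed point such that
\begin{equation}\label{eq:sum}
\sum_{\varphi\in\Phi}\inf_\D|\varphi'|^t>1.
\end{equation}
If $D(G)=2$, we can also arrange that some element of $\Phi$ has a non-real multiplier.
\end{thm}

\begin{proof}
Fix $t<t_1<t_2<\sco(G)$, and put $\cS_n:=\{\phi\in\cS:e^{-n}\le|\phi'(0)|<e^{1-n}\}$. Then $\card\cS_n\ge e^{t_1n}$ for infinitely many $n$. If every $\cS_n$ is finite, this follows from Lemma~\ref{l:series} applied to $t_2$. If some $\cS_n$ is infinite, it follows by composing with powers of $\eta$.

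Take such an $n$ large, and let $\epsilon$ and $m$ be as in \eqref{eq:par}. The points $(\phi(0),e^n\phi'(0))$ with $\phi\in\cS_n$ lie in a fixed bounded subset of $\C^2$, which is covered by $O(\epsilon^{-4})$ sets of diameter $\epsilon$. So there is a finite set $\cF\subset\cS_n$ with
\[
\card\cF\ge c\,e^{t_1n-12\sqrt n}
\]
in which every pair satisfies \eqref{eq:close}.

Pick distinct $\phi_1,\phi_2\in\cF$. Put $\beta_{\phi_1}:=\eta_1$, and put $\beta_\phi:=\eta_0$ for $\phi\ne\phi_1,\phi_2$. If $D(G)=2$, use Lemma~\ref{l:circle} to choose $\beta_{\phi_2}$ so that $\beta_{\phi_2}\eta^m\phi_2$ has a non-real multiplier. Otherwise put $\beta_{\phi_2}:=\eta_0$.

By Lemma~\ref{l:sep}, the family $\Phi:=\{\beta_\phi\eta^m\phi:\phi\in\cF\}$ is exponentially separated. It has no common fixed point, because $\eta_0$ and $\eta_1$ have disjoint images. By Koebe's theorem, all its elements but one satisfy $|\varphi'|\ge e^{-n-C\sqrt n}$ on $\D$. Since $t_1>t$, we obtain \eqref{eq:sum} for large $n$.
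\end{proof}

\section{Bowen's Formula without the Open Set Condition}\label{s:bowen}

We state the two results which turn separation into dimension, in the form that we need. Let $\Phi=(\varphi_i)$ be a finite family of univalent maps $\D_4\to\D_{1/2}$. Let $K_\Phi$ be its attractor, and let $s(\Phi)$ be the zero of the function $t\mapsto\lim_l\frac1l\log\sum_{|u|=l}\sup_\D|\varphi_u'|^t$. By bounded distortion, the supremum may equally be taken over $[-1,1]$.

\begin{thm}\label{t:FR}
Suppose that $\Phi$ is exponentially separated and has no common fixed point.
\begin{enumerate}
\item {\rm(Rapaport \cite[Corollary 1.3]{R})} If all maps of $\Phi$ are real on $[-1,1]$, then $\dim_HK_\Phi=\min\{1,s(\Phi)\}$.
\item {\rm(Feng and Rapaport \cite[Corollary 1.7]{FR})} If some map of $\Phi$ has a non-real multiplier, then $\dim_HK_\Phi=\min\{2,s(\Phi)\}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:B}]
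We start with the upper bound. Since $\Jc(G)\subset J(G)$, we have $\dim_H\Jc(G)\le D(G)$. Let $Q$ be a countable dense subset of $J(G)$. For each $z\in\Jc(G)$, the centres $x_k$ in the definition have an accumulation point. So there are $x\in Q$ and a rational $r$ such that $z\in\phi(B(x,r/2))$ for infinitely many $\phi\in\cU(x,r)$. For $t>\sco(G)$, we have
\[
\sum_{\phi\in\cU(x,r)}\big(\diam\phi(B(x,r/2))\big)^t\le C\sum_{\phi\in\cU(x,r)}\|\phi'(x)\|^t<\infty.
\]
Hence $\Jc(G)$ is a countable union of sets of $t$-dimensional Hausdorff measure zero, and $\dim_H\Jc(G)\le\sco(G)$.

For the lower bound, take $f$ from Lemma~\ref{l:types}. In case (S), the set $J(G)=J(f)$ is an arc of a circle or the whole sphere, so it has dimension $D(G)$. The map $f$ is postcritically finite. An orbit in $J(f)$ which does not land in $P_f$ is infinitely often at a definite distance from $P_f$, and the corresponding inverse branches shrink \cite[\S19]{Mi}. So all but countably many points of $J(f)$ belong to $\Jc(G)\cap\Jur(G)$, and we are done in this case.

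In cases (R) and (P), let $0<t<\sco(G)$. If $D(G)=1$, choose the $\zeta$-coordinate as in Lemma~\ref{l:circle}(1). Take $\Phi$ from Theorem~\ref{t:sub}. By \eqref{eq:sum}, we have $s(\Phi)>t$, so Theorem~\ref{t:FR} gives
\[
\dim_HL(K_\Phi)=\dim_HK_\Phi\ge\min\{D(G),t\}.
\]
Let $z=L(\zeta)$, where $\zeta=\lim_k\varphi_{i_1}\cdots\varphi_{i_k}(0)\in K_\Phi$, and put $\gamma_k:=g_{\varphi_{i_k}}$. The map $\gamma_k\cdots\gamma_1$ has the inverse branch $L\varphi_{i_1}\cdots\varphi_{i_k}L^{-1}$ on $L(\D)$. This branch sends a point of $L(K_\Phi)$ to $z$, and the diameter of its image tends to zero. Hence $\|(\gamma_k\cdots\gamma_1)'(z)\|\to\infty$, so $z\in J_\gamma$. This shows first that $L(K_\Phi)\subset\Jur(G)\subset J(G)$, and then that $L(K_\Phi)\subset\Jc(G)$. Letting $t\to\sco(G)$ proves the dimension formula.

Next we show that $\sco(G)\le s(G,y)$ for each $y\in\Chat$. We may assume that $y$ is not a critical value of any element of $G$, since otherwise $s(G,y)=\infty$. In particular, $y\notin E_f$. Let $x\in J(G)$ and $0<r\le1$. By Montel's theorem, some element of $G$ maps $B(x,r/2)$ onto an open set meeting $J(f)$. Composing with an iterate of $f$, we find $g_0\in G$ and $y_0\in B(x,r/2)$ with $g_0(y_0)=y$.

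The pairs $(g_0g_\phi,\phi(y_0))$ with $\phi\in\cU(x,r)$ are distinct, because $g_0g_\phi$ is injective near $\phi(y_0)$ and $g_0g_\phi\phi=g_0$. Each pair contributes $\|g_0'(y_0)\|^{-t}\|\phi'(y_0)\|^t\ge c\|\phi'(x)\|^t$ to the Poincar\'e series at $y$. So $\sco(G)\le s(G)$.

Finally, let $x\in J(G)\setminus P(G)$. All inverse branches of all elements of $G$ are defined on a disc about $x$, and there they omit the forward invariant set $P(G)$. Since $f$ is not a power map, $P(G)$ has at least three points. By Montel's theorem, all these branches belong to $\cU(x,r)$ for one small $r$. Hence $s(G)\le s(G,x)\le\sco(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The compact sets $J(G)$ and $P(G)$ are disjoint, so $\sco(G)=s(G)$ by Theorem~\ref{t:B}. As in the last paragraph of the previous proof, there is $r>0$ such that, for every $x\in J(G)$, all inverse branches at $x$ belong to $\cU(x,r)$.

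Let $z\in\Jpre(G)$. Then $z\in J_\gamma$ for a sequence $\gamma$ of generators. The points $\gamma_k\cdots\gamma_1(z)$ lie in $J(G)$, and $\|(\gamma_k\cdots\gamma_1)'(z)\|\to\infty$. By Koebe's theorem, $z\in\Jc(G)$. Thus $\Jur(G)\subset\Jpre(G)\subset\Jc(G)$, and the formula follows from Theorem~\ref{t:B}. If the generators are free, then $s(G)=t(I)$, and the last assertion follows from \eqref{eq:JS}.
\end{proof}

\section{Applications to non-hyperbolic rational semigroups}\label{s:ind}

By Theorem~\ref{t:B}, every admissible semigroup with $J(G)\not\subset P(G)$ satisfies
\begin{equation}\label{eq:lower}
\dim_HJ(G)\ge\dim_H\Jpre(G)\ge\min\{D(G),s(G)\}.
\end{equation}
We apply this to the inducing structures of \cite{JS}. Let $I=I_1\cup I_2$ be countable, with $I_2\ne\emptyset$. Put
\[
G_j:=\langle f_i:i\in I_j\rangle,\qquad H:=\langle f_i\circ g:i\in I_2,\ g\in G_1\cup\{\id\}\rangle.
\]

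\begin{cor}\label{c:ind}
Suppose that $G=\langle f_i:i\in I\rangle$ is not monomial, that $\deg f_i\ge2$ for all $i$, and that $F(G)$ contains a non-empty compact $G$-forward invariant set. Suppose also that some compact $H$-forward invariant subset of $F(H)$ contains $P(G_2)$ and all the sets $f_i(P(G_1))$ with $i\in I_2$. Then
\[
\dim_H\Jpre(G)=\max\big\{\min\{D(G),s(G)\},\ \dim_H\Jpre(G_1)\big\}.
\]
\end{cor}

\begin{proof}
By \cite[Lemmas 7.2 and 7.5, Theorem 7.14(1)]{JS}, the semigroup $H$ is nicely expanding, $J(H)=J(G)$, and
\[
\Jpre(G)\subset\Jpre(H)\cup\bigcup_{g\in G\cup\{\id\}}g^{-1}(\Jpre(G_1)).
\]
By \eqref{eq:JS}, $\dim_H\Jpre(H)\le s(H)\le s(G)$, and this dimension is also at most $D(G)$. The upper bound follows.

For the lower bound, fix $i\in I_2$. Then $f_ig\in H$ for all $g\in G$, so $f_i(P(G))\subset P(H)\subset F(H)$. Hence $f_i^{-1}(J(H))$ is a non-empty subset of $J(G)\setminus P(G)$, and \eqref{eq:lower} applies. Since $\Jpre(G_1)\subset\Jpre(G)$, the proof is complete.
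\end{proof}

\section{Remarks on the Excluded Semigroups}\label{s:rem}

Theorems~\ref{t:A} and~\ref{t:B} allow M\"obius generators, but they say nothing about semigroups consisting entirely of M\"obius transformations. There the question includes the exact overlaps problem for complex M\"obius iterated function systems, which to our knowledge is open. Our method does not reach it. All inverse branches of such a semigroup are M\"obius maps, so the rigidity in Proposition~\ref{p:rigid} has no counterpart.

For monomial semigroups, the formula of Theorem~\ref{t:A} is false in general. Proposition~\ref{p:mon} replaces it when there are finitely many generators, all of degree at least two. We have not determined the dimension for the other monomial semigroups.

\end{document}
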